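\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tsh}{t_{\rm sh}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{The sharp finite-size error for TASEP on a ring\\ in sub-relaxation time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare TASEP with $N$ particles on a ring of size $L$ to TASEP on the line started from the same periodic configuration. Let $\rho=N/L$ and $\tau=\sqrt{\rho(1-\rho)}\,t/L^{3/2}$. We prove that the distribution functions of a particle location at time $t$ in the two systems differ by at most $C\tau^{4/3}$, with an absolute constant $C$. There is no assumption on the initial condition, the density, the size or the time. The bound is attained, up to a constant, at the shocks of the step initial condition, from a constant multiple of the time at which they form until a small multiple of the relaxation time. We also give a bound for multi-point distributions.
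\end{abstract}

\section{Introduction and results}

A particle system in the KPZ class has correlations of length $t^{2/3}$ at time $t$. On a ring of size $L$ it should therefore behave as on the line until the relaxation time $t\approx L^{3/2}$. For the totally asymmetric simple exclusion process (TASEP), Baik and Liu \cite{BL} proved that the limiting fluctuations of the two systems agree if $t\le L^{3/2-\epsilon}$, the density is fixed, and the initial condition is flat or step.

The relaxation time scale itself is now well understood. One-point limits were found in \cite{Pr,BL2}, and their small-time behavior was studied in \cite{BLS}. Baik, Liao and Liu \cite{BLL} obtained the limiting field for general initial conditions. Aggarwal, Corwin and Schmid \cite{ACS} constructed the periodic directed landscape and proved that this field tends to the KPZ fixed point as the period grows. These comparisons with the line are iterated limits: first $L\to\infty$ with $t/L^{3/2}$ fixed, and then $t/L^{3/2}\to0$. Schmid and Sly \cite{SS} showed that, at every density, the mixing time is of order $L^2/\sqrt{\min(N,L-N)}$, and they proved geodesic estimates in periodic environments. The aim of this paper is to find the order of the difference between the ring and the line at finite $L$ and $t$, uniformly in the initial condition. To our knowledge it was not known.

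Let $0<N<L$ be integers, $M=L-N$ and $\rho=N/L$. A \emph{periodic initial condition} is a strictly increasing sequence of integers with $\sx_{k+N}(0)=\sx_k(0)+L$. Each particle jumps one step to the right at rate $1$ when that site is empty. In the \emph{infinite TASEP}, with law $\prob$, all clocks are independent. In the \emph{periodic TASEP}, with law $\prob_v$, particles $k$ and $k+N$ have the same clock. This is TASEP on the ring together with its winding numbers. Set
\[
\tau=\frac{\sqrt{\rho(1-\rho)}}{L^{3/2}}\,t,\qquad \tsh=\frac{L^2}{\min(N,M)} .
\]
The \emph{periodic step initial condition} is $\sx_j(0)=j-N$ for $1\le j\le N$. Its shocks form at a time of order $\tsh$.

\subsection{One-point distribution}

\begin{thm}\label{thm:one}
There are absolute constants $C,c>0$ such that the following hold for all $0<N<L$.
\begin{enumerate}
\item[(i)] For every periodic initial condition, all $k,a\in\Z$ and all $t\ge0$,
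\[
0\le \prob_v(\sx_k(t)\ge a)-\prob(\sx_k(t)\ge a)\le C\tau^{4/3}.
\]
\item[(ii)] For the periodic step initial condition, if $t\ge C\tsh$ and $\tau\le c$, there are $k,a\in\Z$ such that
\[
\prob_v(\sx_k(t)\ge a)-\prob(\sx_k(t)\ge a)\ge c\tau^{4/3}.
\]
\end{enumerate}
\end{thm}

Thus the two laws merge in the whole sub-relaxation range $\tau\to0$, for all initial conditions and all densities at once. At a fixed density the worst-case error is of order $t^{4/3}/L^2$ for $L\ll t\ll L^{3/2}$. We do not prove a lower bound for $\tau>c$.

\subsection{Multi-point distributions}

For the jump of particle $k$ to site $a$, let
\[
\vartheta(k,a)=\frac{N}{ML}(a-k)+\frac{M}{NL}k .
\]
This measures position across the characteristic lines of density $\rho$, in units of one period.

\begin{thm}\label{thm:multi}
For every $\delta\in(0,1)$ there are $\eta,C>0$ such that the following holds for all $N,L$ and every periodic initial condition. If $t\ge\delta\tsh$, $t_1,\dots,t_m\in[\delta t,t]$ and $|\vartheta(k_i,a_i)-\vartheta(k_j,a_j)|\le\eta$ for all $i,j$, then
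\[
0\le\prob_v\Big(\bigcap_{i=1}^m\{\sx_{k_i}(t_i)\ge a_i\}\Big)-\prob\Big(\bigcap_{i=1}^m\{\sx_{k_i}(t_i)\ge a_i\}\Big)\le Cm\,\tau^{2/3}.
\]
\end{thm}

We do not claim that the exponent $2/3$ is optimal. At a fixed density, a window of size $O(t^{2/3})$ satisfies the condition on $\vartheta$ when $\tau\to0$. Hence finite-dimensional limit theorems in such windows pass from the line to the ring whenever $\delta\tsh\le t=o(L^{3/2})$. For example, the Airy$_1$ limit of \cite[Theorem 1.1]{BL} holds for every sequence $t_N\to\infty$ with $t_N=o(N^{3/2})$. For $t_N\le N$ this is in \cite{BL}. For $t_N\ge N$ it follows from Theorem~\ref{thm:multi} and the limit on the line quoted there.

\subsection{The method}

As in \cite{BL}, we use directed last passage percolation (DLPP) and try to confine the maximal paths to one period. This fails at a shock, where two maximal paths compete whose starting points are identified on the ring. Heuristically, their directions differ by $L/t$, so they share weights for a time $(t/L)^3$. This creates a covariance $(t/L)^2$, to be compared with the variance $t^{2/3}$. The ratio is $t^{4/3}/L^2$, which matches the inverse-square decay of correlations of the Airy$_2$ process \cite{Wi}. We make this precise by identifying the weights one dyadic block at a time.

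Several ingredients have earlier sources. Lemma~\ref{lm:tie} is in the spirit of the comparison of percolation on a graph and on its quotient \cite{BS}. Cutting off the ends of the two paths at a shock is an idea of Ferrari and Nejjar \cite{FN}. The multi-scale control of maximal paths follows ideas of \cite{Ne,BSS1,BSS2}. The log-concavity of the largest Laguerre eigenvalue was observed in \cite{BKM}.

\subsection{Organization of the paper}

Section~\ref{sec:dlpp} compares the two DLPP models and states the estimates that we need for independent weights. The theorems are proved in Section~\ref{sec:proof}. The proofs of the technical statements are collected in Section~\ref{sec:lemmas}.

\section{Periodic directed last passage percolation}\label{sec:dlpp}

We order $\Z^2$ coordinatewise. A path is a finite up/right lattice path, and $w(\pi)$ is the sum of the weights of its sites. Let $G(p,q)$ be the maximum of $w(\pi)$ over the paths from $p$ to $q$. Under $\prob$ the weights are independent exponential variables with mean $1$. Under $\prob_v$ they satisfy $w(x+v)=w(x)$, where $v=(M,-N)$, and are otherwise independent.

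\subsection{Comparison between DLPP and periodic DLPP}

\begin{lm}\label{lm:tie}
Partition $\Z^2$ into classes of pairwise incomparable sites, and give all sites of a class one common exponential weight, independently over the classes. For a finite family $\Pi$ of paths and numbers $t_\pi$, the probability of $A=\{w(\pi)\le t_\pi\text{ for all }\pi\in\Pi\}$ does not increase when the partition is refined.
\end{lm}

\begin{proof}
It suffices to split one class in two. A path meets the class at most once. So, given the other weights, $A$ has the form $\{w_1\le r_1,\ w_2\le r_2\}$ in terms of the weights of the two parts. If $F$ is the exponential distribution function, its probability is $F(\min(r_1,r_2))$ before the split and $F(r_1)F(r_2)$ after it.
\end{proof}

If $A'\supset A$ is the event defined by a subfamily $\Pi'\subset\Pi$, we obtain
\begin{equation}\label{eq:sandwich}
0\le\prob_v(A)-\prob(A)\le\prob_v(A')-\prob(A')+\prob(A'\setminus A).
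\end{equation}
Moreover $\prob_v(A')=\prob(A')$ if all paths of $\Pi'$ lie in a set that meets each class $x+\Z v$ at most once. From now on all estimates concern independent weights.

\subsection{Point-to-point last passage time}

For $x\ge0$ let $d(x)=(\sqrt{x_1}+\sqrt{x_2})^2$ and $\sigma(x)=(1+\max_i x_i)^{1/2}(1+\min_i x_i)^{-1/6}$.

\begin{lm}\label{lm:one}
\begin{enumerate}
\item[(a)] The density of $(G(0,x)-d(x))/\sigma(x)$ at $r$ is at most $Ce^{-c|r|}$, with absolute constants.
\item[(b)] As $\min_ix_i\to\infty$, the density of $(G(0,x)-d(x))/((x_1x_2)^{-1/6}d(x)^{2/3})$ converges uniformly to the density of a GUE Tracy--Widom variable $\chi$.
\item[(c)] The distribution functions of $G(0,x)-w(x)$ and $G(0,x)$ differ by the density of $G(0,x)$.
\end{enumerate}
\end{lm}

\begin{proof}
By \cite{Jo}, $G(0,x)$ has the law of the largest eigenvalue of the Laguerre unitary ensemble of size $(x_1+1)\times(x_2+1)$. The joint density of the ordered eigenvalues is log-concave, so by Pr\'ekopa's theorem $G(0,x)$ has a log-concave density. Convergence in law to $\chi$, for arbitrary aspect ratios, is \cite[Theorem 1.4]{RRV}. Replacing $d(x+(1,1))$ by $d(x)$ there costs only $O(\sigma(x)(1+\min_i x_i)^{-1/3})$. If $\min_ix_i$ is fixed and $\max_ix_i\to\infty$, the variable in (a) converges to an affine image of the largest eigenvalue of a finite GUE matrix \cite{GW,Ba}.

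If log-concave densities $f_j$ converge weakly to a continuous density $f$, then $f$ is log-concave and $\sup_re^{c|r|}|f_j(r)-f(r)|\to0$ for some $c>0$ \cite[Proposition 2]{CS}. This gives (b). It also gives (a), because every sequence of points $x$ has a subsequence which is constant or of one of the two types above. Part (c) holds because $w(x)$ is exponential and independent of $G(0,x)-w(x)$.
\end{proof}

\subsection{Rescaling}

Exchanging the two axes exchanges $M$ and $N$, so we assume $N\le M$. Set $u=M/N$, $\lambda=L^2/(MN)$ and
\[
\hat x=(x_1/u^2,\,x_2),\qquad s(x)=\frac{M\hat x_1+N\hat x_2}{L},\qquad y(x)=\hat x_1-\hat x_2 .
\]
Then $s(v)=0$ and $y(v)=NL/M\in[N,2N]$. For $p\le q$ and $x\ge0$ define
\[
D_1(p,q)=\lambda s(q-p)-\frac{G(p,q)-w(q)}{u},\qquad E_1(x)=\lambda s(x)-\frac{d(x)}u=\big(\sqrt{\hat x_1}-\sqrt{\hat x_2}\big)^2 .
\]
Since $\sigma(x)/u\le C\sigma(\hat x)$, Lemma~\ref{lm:one} gives
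\begin{equation}\label{eq:tail}
\prob\big(|D_1(0,x)-E_1(x)|\ge r\sigma(\hat x)\big)\le Ce^{-cr}.
\end{equation}

Fix $\delta\in(0,1)$, and put $\beta=10^4\delta^{-2}$. From now on constants may depend on $\delta$ but on nothing else. Let $n\ge\delta N$. We distinguish two regimes:
\[
\text{\emph{early}: } n\le100\beta N,\ \ \kappa=1;\qquad\qquad \text{\emph{late}: } n>100\beta N,\ \ \kappa=N/n .
\]
Set
\[
S=\kappa^3s,\quad Y=\kappa^2y,\quad D=\kappa D_1,\quad E=\kappa E_1,\quad \bar w=\kappa w/u,\quad W=Y(v)\asymp N^3/n^2 .
\]
We always assume that $W$ is large. If $\delta n\le s(q)\le n$ then $S(q)\asymp W$, and in the late regime $\delta W/2\le S(q)\le W$.

Lines and distances are taken in the $(S,Y)$-plane. We write $|x|=\max(|S(x)|,|Y(x)|)$, $B_K(o)=\{x:|x-o|\le K\}$ and $B_K=B_K(0)$. The \emph{slope} of $x$ is $|Y(x)|/S(x)$. A lattice step has size at most $1$. The \emph{cost} of a path $\pi$ from $p$ to $q$ is $\kappa\lambda s(q-p)-\kappa(w(\pi)-w(q))/u$. Cost is additive, its minimum is $D(p,q)$, and a minimizing path is called a \emph{geodesic}. In particular $D$ satisfies the triangle inequality.

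Since $s\le\max_i\hat x_i\le s+|y|$, we have
\begin{equation}\label{eq:E}
\frac{Y(x)^2}{4(S(x)+\kappa|Y(x)|)}\le E(x)\le\frac{Y(x)^2}{S(x)}\qquad(x\ge0).
\end{equation}
In the late regime, on the cone of slopes at most $8\beta$, the function $E$ is Lipschitz and equals $(1+O(\kappa))Y^2/(4S)$. For $x,x'\ge0$ and $z=x+x'$, rationalizing the square roots gives $E_1(x)+E_1(x')-E_1(z)\ge(\hat x_1\hat x_2'-\hat x_1'\hat x_2)^2/(\hat z_1\hat z_2)^{3/2}$. The map $\hat x\mapsto(s,y)$ preserves area, so in both regimes
\begin{equation}\label{eq:convex}
E(x)+E(x')-E(z)\ge\frac{\dist(x,\mathbb Rz)^2}{8|z|}.
\end{equation}

\subsection{Transversal fluctuations}

A \emph{scale} $K$ is a power of $2$ that is at least a large constant $K_0$, itself a power of $2$. A pair $p\le p'$ is \emph{admissible at scale $K$} if we are in the early regime, or if $S(p'-p)\ge\sqrt K$ and $p'-p$ has slope at most $4\beta$. An environment is \emph{good at scale $K$ at $o$} if $\bar w(o)\le K^{3/4}$ and
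\[
|D(p,p')-E(p'-p)|\le K^{3/4}\quad\text{for all admissible }p,p'\in B_K(o).
\]
This event depends only on the weights at sites $x$ with $|S(x-o)|\le K$. The environment is \emph{good from $K$ at $o$} if it is good at $o$ at all scales $K'\ge K$. The next three statements are proved in Section~\ref{sec:lemmas}.

\begin{prop}\label{prop:good}
The environment is good from $K$ at $o$ with probability at least $1-Ce^{-cK^{1/4}}$.
\end{prop}

\begin{lm}\label{lm:detour}
Let the environment be good from $K$ at $o$, and let $p\le p'$ lie in $B_K(o)$.
\begin{enumerate}
\item[(a)] $D(p,p')\ge Y(p'-p)^2/(64K)-CK^{3/4}$.
\item[(b)] In the late regime assume that $p'-p$ has slope at most $2\beta$ and $S(p'-p)\ge K^{9/10}$. If $1\le r\le c|p'-p|$, every path from $p$ to $p'$ that reaches distance $r$ from the line $pp'$ has cost at least $E(p'-p)+cr^2/K-CK^{3/4}$.
\end{enumerate}
\end{lm}

\begin{prop}\label{prop:straight}
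Let the environment be good from $K$ at $o$, and let $p\le p'$ with $p\in B_K(o)$. In the late regime assume that $p'-p$ has slope at most $\beta$ and $S(p'-p)\ge K^{9/10}$. Then every site $x$ of the geodesic from $p$ to $p'$ satisfies
\[
\dist(x,[p,p'])\le C\max(K,|x-p|)^{7/8}.
\]
If instead $p'\in B_K(o)$, the same holds with $|x-p'|$ in place of $|x-p|$.
\end{prop}

\section{Proof of theorems}\label{sec:proof}

\subsection{From TASEP to DLPP}

Represent the jump of particle $k$ to site $a$ by the point $q=(a-k,-k)$, and let $w(q)$ be its waiting time. The points with $a>\sx_k(0)$ form an increasing set $\Omega$ with $\Omega+v=\Omega$. We call its minimal elements \emph{corners} and denote their set by $\cC$. Each row contains at most one corner. For $q\in\Omega$ the standard correspondence (see \cite[Section 3.1]{BL}) gives, in both models,
\[
\sx_k(t)\ge a\iff G_\Omega(q):=\max_{p\in\cC,\,p\le q}G(p,q)\le t .
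\]
The left inequalities in Theorems~\ref{thm:one}(i) and~\ref{thm:multi} now follow from \eqref{eq:sandwich}. Exchanging the axes preserves $\tau$, $\tsh$, the differences $|\vartheta(k_i,a_i)-\vartheta(k_j,a_j)|$ and the step initial condition, so we keep the assumption $N\le M$. Then $\tau\asymp t\sqrt N/L^2$, and differences of $\vartheta$ are differences of $Y/W$.

\emph{We translate $\Omega$ so that $0$ is a corner at which $s$ is minimal.} Every other corner $p$ is incomparable with $0$. Hence $0\le S(p)\le\kappa|Y(p)|$ and $|p|=|Y(p)|$. By periodicity, $S(p)\le\kappa W/2$. Put $\phi(p)=\kappa\lambda s(p)\ge0$. For $\cC'\subset\cC$ let
\[
D_{\cC'}(q)=\min_{p\in\cC',\,p\le q}\big(\phi(p)+D(p,q)\big).
\]
The geodesic from the minimizing corner is the \emph{geodesic from $\cC'$}. We have
\begin{equation}\label{eq:theta}
G_\Omega(q)\le t\iff D_{\cC}(q)-\bar w(q)\ge\theta:=\kappa\big(\lambda s(q)-t/u\big).
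\end{equation}
Let $\cC_0=\{p\in\cC:-W/2\le Y(p)<W/2\}$ and $\cC_1=\cC_0+v$.

The next four lemmas are proved in Section~\ref{sec:lemmas}. In the first three, $q\in\Omega$ and $\delta n\le s(q)\le n$.

\begin{lm}\label{lm:apriori}
Let $|Y(q)|\le W$, and let the environment be good at $0$ from some $K\le W$.
\begin{enumerate}
\item[(a)] A corner $p\le q$ with $|Y(q-p)|\ge C_1W$ has $D(p,q)\ge W$ and is not the minimizer. In the late regime $C_1=2000/\delta$, and $q-p$ has slope at most $\beta$ for all other corners. Moreover $D_\cC(q)\ge-CW^{3/4}$.
\item[(b)] There is a constant $\eta\in(0,1/10)$ such that, if $|Y(q)|\le2\eta W$, the geodesic from $\cC$ to $q$ lies in $\{|Y|<W/2\}$.
\end{enumerate}
\end{lm}

We fix this $\eta$, and call $q$ \emph{interior} if $\eta W\le Y(q)\le(1-\eta)W$. Below, $\epsilon>0$ is a small constant.

\begin{lm}\label{lm:local}
Let $q$ be interior, and let the environment be good at $0$ from $K\le\epsilon W$. Every site $x$ of the geodesic from $\cC$, or from $\cC_0$, to $q$ satisfies
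\[
Y(x)\ge c|x|-CK .
\]
If this geodesic meets $B_K$, then it starts in $B_{CK}$.
\end{lm}

\begin{lm}\label{lm:ends}
Let $q$ be interior and $K\le\epsilon W$. In (a) and (b), the environments are good from $K$ at $0$ and at $q$.
\begin{enumerate}
\item[(a)] If two environments agree on $\{Y<Y(q)\}\setminus B_K$, then for $p\in B_K$ with $p\le q$ their values of $D(p,q)$ differ by at most $CK$.
\item[(b)] There is a deterministic set $\mathcal A_K$ of at most $CK^4$ pairs $\zeta\le\zeta'$, with $S(\zeta)>K$, $S(\zeta')<S(q)-K$ and $|\zeta|,|q-\zeta'|\le CK$, with the following property. For each corner $p\in B_K$ with $p\le q$, some pair satisfies $|D(p,q)-D(\zeta,\zeta')|\le CK$. In the late regime $\mathcal A_K$ is a single pair, and $|D(p,p')-D(\zeta,\zeta')|\le CK$ for all $p\in B_K$ and $p'\in B_K(q)$.
\item[(c)] For $(\zeta,\zeta')\in\mathcal A_K$ and any interval $I$ of length $|I|\ge1$, $\ \prob(D(\zeta,\zeta')\in I)\le C|I|\,W^{-1/3}$.
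\end{enumerate}
\end{lm}

Lemmas~\ref{lm:local} and~\ref{lm:ends} have mirror images, with the same proofs, in which $0,Y,\cC_0$ are replaced by $v,W-Y,\cC_1$.

\begin{lm}\label{lm:short}
If $q\in\Omega$ and $s(q)\le10^{-3}N$, then $\prob_v(G_\Omega(q)\le t)-\prob(G_\Omega(q)\le t)\le C(s(q)/N^2)^{4/3}$ for all $t$, with an absolute constant $C$.
\end{lm}

\subsection{The upper bound for DLPP}

\begin{prop}\label{prop:main}
Let $q^1,\dots,q^m\in\Omega$ satisfy $\delta n\le s(q^i)\le n$ and $|Y(q^i-q^j)|\le\eta W$. Let $A=\bigcap_i\{G_\Omega(q^i)\le t_i\}$. Then $\prob_v(A)-\prob(A)\le CmW^{-1/3}$. If $m=1$, then $\prob_v(A)-\prob(A)\le CW^{-2/3}$.
\end{prop}

\begin{proof}
The claim is trivial for bounded $W$. After a translation of all the points by one multiple of $v$, either $|Y(q^i)|\le2\eta W$ for all $i$, or all $q^i$ are interior. In the first case Lemma~\ref{lm:apriori}(b), Proposition~\ref{prop:good} and \eqref{eq:sandwich} give the bound $Ce^{-cW^{1/4}}$. We consider the second case.

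\medskip\noindent\emph{Step 1: two strips.} Let $\Gamma=\{-\eta W/2\le Y<\eta W/2\}$ and $\Sigma=\{\eta W/2\le Y<(1-\eta/2)W\}$, and put
\[
\Sigma_0=\Gamma\cup\Sigma,\qquad\Sigma_1=\Sigma\cup(\Gamma+v).
\]
Let $f_i$ be the indicator that all paths in $\Sigma_0$ from $\cC_0$ to $q^i$ have weight at most $t_i$. Define $g_i$ in the same way from $\Sigma_1$ and $\cC_1$. Put $f=\prod f_i$ and $g=\prod g_i$.

Suppose that the environment is good from $K\le cW$ at $0$ and $v$, with $c$ small. By Lemma~\ref{lm:local} and its mirror image, the geodesic from $\cC$ to $q^i$ starts in $\cC_0\cup\cC_1$. By the same lemma and Proposition~\ref{prop:straight}, the geodesic from $\cC_0$ lies in $\Sigma_0$ and the geodesic from $\cC_1$ lies in $\Sigma_1$. Hence \eqref{eq:sandwich} gives
\begin{equation}\label{eq:red}
\prob_v(A)-\prob(A)\le\E_v[fg]-\E[fg]+Ce^{-cW^{1/4}} .
\end{equation}
On $\Sigma_0\cup\Sigma_1$, the two measures differ only in that $\prob_v$ identifies $w(x+v)$ with $w(x)$ for $x\in\Gamma$.

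\medskip\noindent\emph{Step 2: one block at a time.} For $\ell=1,2,4,\dots$, split $\Gamma\cap(B_\ell\setminus B_{\ell/2})$ into its parts with $Y<0$ and $Y\ge0$. For $\ell=1$ we use $\Gamma\cap B_1$. This gives blocks $U_1,U_2,\dots$, listed by increasing $\ell$. Only $O(\log W)$ of them matter. Let $\E_j$ be the expectation when the identification is made on $U_1\cup\dots\cup U_j$ only.

Fix $j$, and let $U=U_j\subset B_\ell$. Let $w$ be an environment of independent weights, and let $w'$ be $w$ with $U$ resampled. Define $\hat w$ by $\hat w=w$ on $\Sigma$, by $\hat w(x+v)=w(x)$ for $x\in U_1\cup\dots\cup U_j$, and by fresh independent weights elsewhere. Define $\hat w'$ from $w'$ in the same way, using the same fresh weights. Each of these environments has law $\prob$, and
\begin{equation}\label{eq:block}
\E_j[fg]-\E_{j-1}[fg]=\tfrac12\,\E\big[(f(w)-f(w'))(g(\hat w)-g(\hat w'))\big].
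\end{equation}

\medskip\noindent\emph{Step 3: the case $m=1$.} Write $q=q^1$, and let $\mathcal E$ be the event that both factors in \eqref{eq:block} are nonzero. Let $w^-$ equal $w$ on $\{Y<Y(q)\}$, and let $w^+$ equal $\hat w$ on $\{Y>Y(q)\}$. Complete both with fresh independent weights, and write $D^\pm$ for their costs. Let $K^*$ be the least scale from which all six environments are good at $0$, $v$ and $q$.

For $K>K_0$, the event $\{K^*=K\}$ is contained in the event $\mathcal B_K$ that one of the environments is not good at scale $K/2$ at one of these points. Let $\mathcal B_{K_0}$ be the whole space. Then $\prob(\mathcal B_K)\le Ce^{-cK^{1/4}}$.

Suppose that $\mathcal E$ occurs and $K^*=K\le cW$. By Step 1 we may ignore the restrictions to $\Sigma_0$ and $\Sigma_1$. One of $w,w'$, say $w^\circ$, has $D_{\cC_0}(q)-\bar w(q)<\theta$, and the other does not. So the $w^\circ$-geodesic from $\cC_0$ meets $U$. Likewise a geodesic from $\cC_1$, for $\hat w$ or $\hat w'$, meets $U+v$. Either $U\subset\{Y<0\}$ or $U+v\subset\{Y\ge W\}$. Therefore Lemma~\ref{lm:local} or its mirror image gives
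\begin{equation}\label{eq:lK}
\ell\le CK .
\end{equation}
By the same lemma there is a scale $K'\ge\max(K,\ell)$, a constant multiple of $K$, such that the two geodesics start in $B_{K'}$ and $B_{K'}(v)$ respectively.

Let $p$ be the starting corner of the first geodesic. The quantity $\phi(p)+D(p,q)-\bar w(q)$ is less than $\theta$ for $w^\circ$, and at least $\theta$ for the other one of $w,w'$. We apply Lemma~\ref{lm:ends}(a) at scale $K'$ to these two environments, and then to $w^\circ$ and $w^-$. Together with Lemma~\ref{lm:ends}(b) this gives
\[
|\phi(p)+D^-(\zeta,\zeta')-\theta|\le CK\quad\text{for some }(\zeta,\zeta')\in\mathcal A_{K'} .
\]
In the early regime there are at most $CK$ corners in $B_{K'}$. In the late regime, the optimality of $p$ and Lemma~\ref{lm:ends}(b) give $0\le\phi(p)\le D(0,q)-D(p,q)\le CK$ in the environment $w^\circ$. In both cases one of at most $CK^5$ deterministic events of the form
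\[
\{|D^-(\zeta,\zeta')-\theta'|\le CK\},\qquad(\zeta,\zeta')\in\mathcal A_{K'},
\]
occurs. By the mirror argument, so does one of at most $CK^5$ such events for $D^+$.

These events involve only sites with $K'<S<S(q)-K'$. There $w^-$ and $w^+$ are independent, because the identified blocks lie in $\{S\le\ell\}$. All identifications between our environments preserve $S$, so these weights are also independent of $\mathcal B_K$. By Lemma~\ref{lm:ends}(c) and \eqref{eq:lK},
\[
\prob(\mathcal E)\le C\sum_{K\ge c\ell}e^{-cK^{1/4}}K^{12}\,W^{-2/3}+Ce^{-cW^{1/4}} .
\]
Summing over the blocks and using \eqref{eq:red} gives the bound $CW^{-2/3}$.

\medskip\noindent\emph{Step 4: general $m$.} If $U\subset\{Y<0\}$, bound \eqref{eq:block} by $\sum_i\prob(f_i(w)\ne f_i(w'))$. For each $i$, repeat Step 3 with $q=q^i$, using only $w$, $w'$ and $w^-$. The inequality \eqref{eq:lK} still holds, and we get one factor $W^{-1/3}$ instead of two. If $U\subset\{Y\ge0\}$, use the $g_i$ in the same way. The sum over the blocks is at most $CmW^{-1/3}$.
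\end{proof}

\subsection{Proof of Theorems~\ref{thm:one}(i) and~\ref{thm:multi}}

Points outside $\Omega$ impose no constraint, so let $q\in\Omega$. If $s(q)\le24\,tN^2/L^2$, we use Lemma~\ref{lm:short}, or Proposition~\ref{prop:main} with $\delta=10^{-3}$ and $n=s(q)$. The difference of the two probabilities is at most $C(s(q)/N^{3/2})^{4/3}\le C\tau^{4/3}$.

Otherwise $\xi:=q_1/M+q_2/N=Ls(q)/N^2$ exceeds $24t/L$. Let $l$ be the number of sites of $\Omega$ in the row of $q$ and weakly to its left. Comparison with the corner in $\Z v$ that is between $0$ and $N-1$ rows below $q$ shows that $l>M(\xi-1)$. If $l\le M$, then $q-(0,N)=q-(M,0)+v\notin\Omega$. In that case all paths to $q$ lie in $N$ consecutive rows, and the two probabilities are equal. If $l>M$, then $l\ge M\xi/2\ge2et$. The $l$ weights are independent under $\prob_v$, so
\begin{equation}\label{eq:gamma}
\prob_v(G_\Omega(q)\le t)\le(et/l)^l\le C(t/l^2)^{4/3}\le C\tau^{4/3}.
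\end{equation}
This proves Theorem~\ref{thm:one}(i).

For Theorem~\ref{thm:multi}, let $n=24\,tN^2/(\delta L^2)\ge24N$, and use the rescaling with $\delta'=\delta^2/100$ in place of $\delta$. Then $W\asymp\tau^{-2}$, and we may assume that $\tau$ is small. Let $q^i$ correspond to $(k_i,a_i)$. If $s(q^i)>n$ for some $i$, then $\xi>2$ for this point, and \eqref{eq:gamma} bounds both probabilities.

If $s(q^i)<\delta'n$, choose $q\ge q^i$ with $\delta'n\le s(q)\le\delta'n+1$. We apply Lemma~\ref{lm:apriori}(a) after translating by a multiple of $v$. Outside an event of probability $Ce^{-cW^{1/4}}$,
\[
G_\Omega(q^i)\le G_\Omega(q)\le\frac{L^2}{N^2}(\delta'n+1)+C\frac u\kappa W^{3/4}\le\delta t .
\]
Here we used $uW/\kappa\le2M\le2t/\delta$, and that $N\ge W/2$ is large. By Lemma~\ref{lm:tie}, the constraint at $q^i$ can be dropped in both models at the cost $Ce^{-cW^{1/4}}$. Proposition~\ref{prop:main} applies to the remaining points. \qed

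\subsection{Proof of Theorem~\ref{thm:one}(ii)}

Now $\cC=\Z v$ and $\phi=0$ on $\cC$. Let $\nu=L/(4t)$ and $q^*=t\,((1-\rho+\nu)^2,(\rho-\nu)^2)$. Then $q^*-v=t\,((1-\rho-\nu)^2,(\rho+\nu)^2)$, so $d(q^*)=d(q^*-v)=t$. As $t/\tsh\to\infty$ we have $s(q^*)\sim\rho^2t$ and $y(q^*)\sim y(v)/2$.

Let $q$ be a lattice point nearest to $q^*$, and take $\delta=1/2$ and $n=s(q)$. Then $\kappa\asymp\tsh/t$ and $W\asymp\tau^{-2}$. By the choice of the constants in the theorem, we may take $\kappa$ as small and $W$ as large as we wish. We are in the late regime, $q$ is interior, and with $\theta$ as in \eqref{eq:theta},
\[
E(q)=\theta+O(1),\qquad E(q-v)=\theta+O(1),\qquad\theta\le W/7 .
\]

\medskip\noindent\emph{Step 1: reduction to a covariance.} Let $U=\{0\le S<1,\ |Y|\le\epsilon_1W\}$, where $\epsilon_1$ is a small constant. Let $f$ be the indicator that every path from $0$ to $q$ whose sites with $S<1$ lie in $U$ has weight at most $t$. Define $g$ in the same way from $v$ and $U+v$.

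Suppose that the environment is good from a scale of order $W$ at $0$, $v$ and $q$. Then every other path from $\cC$ to $q$ has cost at least $\theta+cW$, and hence weight less than $t$. For paths from $0$ or $v$ this follows from Lemma~\ref{lm:detour}(b). For the other corners it follows from Lemma~\ref{lm:apriori}(a) and \eqref{eq:E}, since $|Y(q-jv)|\ge1.4W$ for $j\ne0,1$.

Let $\prob'$ identify $w(x+v)$ with $w(x)$ for $x\in U$ only. By Lemma~\ref{lm:tie}, $\prob_v(G_\Omega(q)\le t)\ge\prob'(G_\Omega(q)\le t)$. By the same lemma, the probability that one of the other paths has weight above $t$ is no larger under $\prob'$ than under $\prob$. Therefore
\begin{equation}\label{eq:cov}
\prob_v(G_\Omega(q)\le t)-\prob(G_\Omega(q)\le t)\ge\E\big[\mathrm{Cov}_U(f,g)\big]-Ce^{-cW^{1/4}} .
\end{equation}
Here $\mathrm{Cov}_U$ is the covariance under $\prob'$, given the weights in $\{S\ge1\}$. It is nonnegative by Harris' inequality.

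\medskip\noindent\emph{Step 2: the weights in $\{S\ge1\}$.} Let $V$ be the set of sites with $S\ge1$ that are reached in one step from $U$. For $R>0$, let $\mathcal O$ be the event that
\[
|D(z+iv,q)-\bar w(q)-\theta-R|\le C_2(1+|Y(z)|)\quad\text{for all }z\in V\text{ and }i=0,1 .
\]
It depends only on the weights in $\{S\ge1\}$. We claim that there is an absolute constant $C_2$ such that $\prob(\mathcal O)\ge W^{-2/3}$ for all $W\ge W_0(R)$.

Let $w^-$ and $w^+$ agree with $w$ on $\{Y<Y(q)\}$ and $\{Y>Y(q)\}$ respectively, and be fresh elsewhere. They are independent. Define $K^*$ from $w$ and $w^\pm$ as before. Let $X_K^-$ be the value of $D^-$ at the pair in $\mathcal A_K$, and let $X_K^+$ be its mirror analogue. In Lemma~\ref{lm:one}(b), these variables have center $\theta+O(K)$ and scale of order $W^{1/3}$. By parts (b) and (c) of that lemma, the event
\[
J=\{|X_K^--\theta-R|\le K,\ |X_K^+-\theta-R|\le K\}
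\]
has probability at least $cK^2W^{-2/3}$, provided that $K\ge C$ and $W\ge W_0(K,R)$.

If $K^*=K'$ with $K<K'\le cW$, then $|X_K^\pm-X_{K'}^\pm|\le CK'$, by Lemma~\ref{lm:ends}(b) at a constant multiple of the scale $K'$. The variables $X_{K'}^-$, $X_{K'}^+$ and the event $\mathcal B_{K'}$ are independent. So Lemma~\ref{lm:ends}(c) gives
\[
\prob(J\cap\{K^*>K\})\le C\sum_{K'>K}e^{-cK'^{1/4}}K'^2\,W^{-2/3}+Ce^{-cW^{1/4}}\le CW^{-2/3}.
\]
The constants do not depend on $K$ or $R$. We fix $K$ so large that $\prob(J\cap\{K^*\le K\})\ge W^{-2/3}$.

Let $z_0\in V$ be a site with $|Y(z_0)|\le1$ that is the first in its row with $S\ge1$. On $J\cap\{K^*\le K\}$, Lemma~\ref{lm:ends}(a),(b) gives $|D(z_0,q)-X^-_K|\le CK$. Part (b), at a scale of order $K+|Y(z)|$, gives $|D(z,q)-D(z_0,q)|\le C(K+|Y(z)|)$ for all $z\in V$. The mirror statements hold too. Hence $\mathcal O$ occurs, which proves the claim.

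\medskip\noindent\emph{Step 3: the weights in $U$.} For $z\in V$, let $D^U(0,z)$ be the least cost of a path from $0$ to $z$ whose other sites lie in $U$. On $\mathcal O$ we have $f=g=0$ whenever $D^U(0,z_0)<-R-2C_2$. Also, each of $f=0$ and $g=0$ implies the event
\[
\mathcal F=\{D^U(0,z)<-R+C_2(1+|Y(z)|)\text{ for some }z\in V\}.
\]
All sites $x\le z_0$ other than $z_0$ have $S(x)<1$. By Lemma~\ref{lm:detour}(a), outside an event of probability $Ce^{-cW^{1/4}}$, every path from $0$ to $z_0$ that leaves $U$ before its end has positive cost. So on $\mathcal O$,
\begin{equation}\label{eq:cov2}
\mathrm{Cov}_U(f,g)\ge\prob(D(0,z_0)<-R-2C_2)-\prob(\mathcal F)^2-Ce^{-cW^{1/4}} .
\end{equation}

For $j\in\Z$, let $z^j$ be a site nearest to the point $(S,Y)=(2,j)$. If $z\in V$ and $|Y(z)-j|\le1/2$, then $D(z,z^j)$ is independent of the weights in $U$. By \eqref{eq:tail} it is at most $C$ with probability at least $1/2$. Conditioning on the weights in $U$, we obtain
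\begin{equation}\label{eq:cells}
\prob(\mathcal F)\le2\sum_{j:\,z^j\ge0}\prob\big(D(0,z^j)<-R+C_2|j|+C\big).
\end{equation}
For large $|j|$ and small $\kappa$, \eqref{eq:E} gives $E(z^j)\ge(C_2+1)|j|+C$, while $\kappa\sigma(\hat z^j)\le C|j|^{1/2}$. By \eqref{eq:tail}, the terms of \eqref{eq:cells} are at most $Ce^{-c|j|^{1/2}}$, uniformly in small $\kappa$.

Let $\kappa\to0$ along any sequence for which $(L/M)^{4/3}$ has a limit $\gamma\in[1,3]$. By Lemma~\ref{lm:one}, $D(0,z_0)$ converges in law to $-\gamma\chi$, and $D(0,z^j)$ converges in law to $j^2/8-2^{1/3}\gamma\chi$. Recall that $\log\prob(\chi>r)\sim-\frac43r^{3/2}$ as $r\to\infty$. Hence the first term on the right of \eqref{eq:cov2} tends to $\exp(-(\frac43+o(1))(R/\gamma)^{3/2})$. By dominated convergence in \eqref{eq:cells},
\[
\limsup\prob(\mathcal F)^2\le\exp\big(-(\tfrac43+o(1))\sqrt2\,(R/\gamma)^{3/2}\big).
\]
Here $o(1)$ refers to $R\to\infty$ and is uniform in $\gamma$. Since $\sqrt2>1$, we can fix $R$ so that \eqref{eq:cov2} is at least a positive absolute constant for all small $\kappa$ and large $W$. By Step 2 and \eqref{eq:cov}, the difference of the two probabilities is at least $cW^{-2/3}\ge c'\tau^{4/3}$. \qed

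\section{Proof of the technical statements}\label{sec:lemmas}

\subsection{Proof of Proposition~\ref{prop:good}}

It suffices to treat a single scale $K$, with $o=0$. The bound on $\bar w(0)$ is immediate. Let $h_*=\lfloor\log_2(1/\kappa)\rfloor$, and let $Z_0$ be the set of sites whose first coordinate is a multiple of $\lceil u^2\rceil$. Every point of the $(s,y)$-plane is within $2$ of $Z_0$. For $1\le h\le h_*$, let $Z_h$ consist of one nearest point of $Z_0$ for each $(s,y)\in8^h\Z\times4^h\Z$. For $0\le h\le h_*$, the box $B_{2K}$ contains at most $CK^232^{h_*-h}$ points of $Z_h$.

On a horizontal segment of $l$ steps, $D_1=l/u^2+u^{-1}\sum(1-w)$. We apply Doob's inequality to the exponential of this sum. Outside an event of probability $CK^232^{h_*}e^{-c\sqrt K(h_*+1)}$, every horizontal segment in $B_{2K}$ between two consecutive columns of $Z_0$ has $|D_1|\le\sqrt K(h_*+1)$.

Link each point of $Z_{h-1}$ to one later and one earlier point of $Z_h$, so that each displacement $x\ge0$ has $s(x)\in[10\cdot8^h,12\cdot8^h]$ and $|y(x)|\le4^h$. Then $E_1(x)\le2^h$ and $\sigma(\hat x)\le C2^h$. By \eqref{eq:tail}, all links of level $h$ in $B_{2K}$ have $D_1\le C2^h\sqrt K(h_*-h+1)$, outside an event of probability $CK^232^{h_*-h}e^{-c\sqrt K(h_*-h+1)}$. These probabilities have sum at most $Ce^{-c\sqrt K}$.

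From any $p\in B_K$, move along its row to $Z_0$ and then follow the links. This gives $p^-\le p\le p^+$ in $Z_{h_*}$ with
\[
|p^\pm-p|\le C,\qquad D(p^-,p)\le C\sqrt K,\qquad D(p,p^+)\le C\sqrt K .
\]
There are at most $CK^4$ comparable pairs in $Z_{h_*}\cap B_{2K}$. In the late regime we keep only those of slope at most $8\beta$. Their displacements have $\kappa\sigma(\hat x)\le C\sqrt K$. By \eqref{eq:tail} they all satisfy $|D-E|\le K^{3/4}/2$, outside an event of probability $Ce^{-cK^{1/4}}$. For an admissible pair,
\[
D(p^-,p'^+)-C\sqrt K\le D(p,p')\le D(p^+,p'^-)+C\sqrt K,
\]
where the second inequality needs $p^+\le p'^-$. Moving the endpoints by $O(1)$ changes $E$ by at most $C\sqrt K$. This proves the claim, except for the upper bound when $p^+\not\le p'^-$.

That case occurs only in the early regime, with $p$ and $p'$ between the same two consecutive columns of $Z_0$. Then $E(p'-p)=l+O(\sqrt K)$, where $l=p_2'-p_2\le CK$. The path that goes right and then up has cost at most $\sqrt K+l+u^{-1}\sum(1-w)$, where the sum has $l$ terms. The last term exceeds $K^{3/4}/2$ with probability at most $e^{-cu^2\sqrt K}$. A union bound over the $Cu^2K^3$ vertical segments finishes the proof. \qed

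\subsection{Proof of Lemma~\ref{lm:detour} and Proposition~\ref{prop:straight}}

We use goodness at scale $8K$. In the early regime, Lemma~\ref{lm:detour}(a) follows from \eqref{eq:E}. In the late regime, let $p^-$ be a site within distance $1$ of $p-(3K,0)$, in the coordinates $(S,Y)$. The pairs $(p^-,p)$ and $(p^-,p')$ are admissible. Now use $D(p,p')\ge D(p^-,p')-D(p^-,p)$ and \eqref{eq:E}.

For (b), let $x$ be the first site of the path at distance at least $r$ from the line. Put $p^-=2p-p'$ and $p^+=2p'-p$. The four pairs on the right below are admissible and lie in $B_{8K}(o)$. The cost of the path is at least
\begin{align*}
D(p,x)+D(x,p')&\ge D(p^-,x)+D(x,p^+)-D(p^-,p)-D(p',p^+)\\
&\ge E(x-p^-)+E(p^+-x)-2E(p'-p)-CK^{3/4}.
\end{align*}
Since $E(p^+-p^-)=3E(p'-p)$, the claim follows from \eqref{eq:convex}. \qed

\medskip

By (b), under its hypotheses the geodesic from $p$ to $p'$ stays within $CK^{7/8}$ of the line $pp'$. (In the early regime this is trivial if $|p'-p|\le CK^{7/8}$.) Its sites lie between $p$ and $p'$ in the partial order, so it also stays within $CK^{7/8}$ of the segment. This proves Proposition~\ref{prop:straight} when $|p'-p|<2K$.

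Otherwise put $r_i=2^iK$ and choose $I$ with $r_I\le|p'-p|<r_{I+1}$. For $0\le i<I$, let $x^i$ be the first site of the geodesic with $|x^i-p|\ge r_i$, and let $x^I=p'$. We argue by downward induction on $i$. The previous paragraph, at a scale of order $r_i$, shows that the geodesic up to $x^{i+1}$ stays within $Cr_i^{7/8}$ of $[p,x^{i+1}]$. Hence the directions of $x^i-p$ and $x^{i+1}-p$ differ by at most $Cr_i^{-1/8}$. Summing, the direction of $x^i-p$ is within $Cr_i^{-1/8}$ of that of $p'-p$. In the late regime its slope is therefore at most $2\beta$, and the induction continues.

It follows that the geodesic up to $x^{i+1}$ is within $Cr_i^{7/8}$ of $[p,p']$. Sites $x$ after $x^i$ have $|x-p|\ge cr_i$, which gives the stated bound. The argument from the other endpoint is the same. \qed

\subsection{Proof of Lemma~\ref{lm:apriori}}

Let $p\le q$ be a corner. We first find a translate $p'\in p+\Z v$ with $p'\le q$ and $D(p',q)\le CW$; note that $\phi(p')=\phi(p)$.

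In the late regime all corners have $S(q-p)\ge\delta W/4$. This gives the statement about slopes. Take $p'$ with $|Y(q-p')|\le W$. Then $D(p',q)\le5W/\delta$ by \eqref{eq:E}. In the early regime take $p'$ between $0$ and $N-1$ rows below $q$. Then $p'\le q$ and $|q-p'|\le CW$, so $D(p',q)\le CW$.

On the other hand, if $|Y(q-p)|\ge C_1W$, then Lemma~\ref{lm:detour}(a) gives $D(p,q)\ge|Y(q-p)|/300$. So $p$ is not the minimizer. The bound $D_\cC(q)\ge-CW^{3/4}$ now follows from Lemma~\ref{lm:detour}(a).

For (b), if $\eta$ is small then $(0,q)$ is admissible, and $D_\cC(q)\le D(0,q)\le C\eta^2W+CW^{3/4}$. By Lemma~\ref{lm:detour}(a) the minimizing corner has $|Y(q-p)|\le W/4$. Proposition~\ref{prop:straight} finishes the proof. \qed

\subsection{Proof of Lemma~\ref{lm:local}}

Let $p$ be the starting corner and $r=|p|=|Y(p)|$. By Lemma~\ref{lm:apriori}(a), or by the definition of $\cC_0$, we have $r\le CW$. Thus Proposition~\ref{prop:straight} applies at a scale of order $\max(K,r)$. Note also that $Y(q)\ge c|q|$. Let $C_3$ be a large constant.

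If $r\le C_3K$, the segment $[p,q]$ is within $CK$ of $[0,q]$, and both claims follow from Proposition~\ref{prop:straight}.

Suppose that $Y(p)=r>C_3K$. Both $p$ and $q$ lie in the convex set $\{x:Y(x)\ge c\max(r,|x|)\}$. By Proposition~\ref{prop:straight}, so does the geodesic, with a smaller $c$. In particular it does not meet $B_K$.

It remains to exclude $Y(p)=-r<-C_3K$. In this case $\hat p_1\le0<\hat p_2$ and $Y(q-p)\ge c|q-p|$. Let $\Theta$ be a large constant. If $|q-p|\ge\Theta r$, let $z$ be the first site of the geodesic with $|z-p|\ge\Theta r$. Otherwise let $z=q$. By Proposition~\ref{prop:straight}, in both cases $|z|\le Cr$ and $Y(z)\ge cr$.

Since $z_2\ge p_2>0$ and $y(z)>0$, we have $z\ge0$. The slope of $z$ is at most that of $z-p$, so $(0,z)$ and $(p,z)$ are admissible at a scale of order $r$. By the convexity of $E_1$,
\[
E_1(z-p)-E_1(z)\ge\big(\sqrt{\hat z_1}-\sqrt{\hat z_2}\big)\Big(\frac{|\hat p_1|}{\sqrt{\hat z_1}}+\frac{\hat p_2}{\sqrt{\hat z_2}}\Big)\ge\frac{y(z)\,|y(p)|}{2(s(z)+y(z))} .
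\]
After rescaling, $E(z-p)\ge E(z)+cr$. Hence $D(p,z)\ge D(0,z)+cr-Cr^{3/4}>D(0,z)$. Since $\phi(p)\ge0=\phi(0)$, it would be better to start from the corner $0$. This is a contradiction. \qed

\subsection{Proof of Lemma~\ref{lm:ends}}

Let $p\in B_K$ and $p'\in B_K(q)$, with $p\le p'$. The vector $p'-p$ has bounded slope, at most $8/\delta$ in the late regime. On the geodesic from $p$ to $p'$, let $z$ be the first site with $S\ge8K$, and let $z'$ be the last site with $S\le S(q)-8K$. By Proposition~\ref{prop:straight}, $|z|,|q-z'|\le CK$, and the pairs $(p,z)$ and $(z',p')$ are admissible at a scale of order $K$. Every admissible pair within $CK$ of $0$, or within $CK$ of $q$, has $|D|\le CK$. In particular
\begin{equation}\label{eq:mid}
|D(p,p')-D(z,z')|\le CK .
\end{equation}

(a) Take $p'=q$. We have $Y(q-p)\ge cS(q-p)$. Proposition~\ref{prop:straight} at the endpoint $q$ shows that the part of the geodesic between $z$ and $z'$ lies in $\{Y<Y(q)\}\setminus B_K$. In the second environment, keep this part and use the geodesics from $p$ to $z$ and from $z'$ to $q$. The cost increases by at most $CK$. Now exchange the roles of the two environments.

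(b) In the late regime, let $\zeta$ and $\zeta'$ be sites within distance $1$ of $(3K,0)$ and $q-(3K,0)$, in the coordinates $(S,Y)$.

In the early regime, $p$ is a corner and $p'=q$. Let $\zeta$ be obtained by moving $z$ to the left, to the nearest column that belongs to $Z_0$ or contains a corner of $B_K$. Let $\zeta'$ be obtained by moving $z'$ to the right, to the nearest column that belongs to $Z_0$ or contains $q$. Each of $\zeta,\zeta'$ has at most $CK$ possible rows and $CK$ possible columns.

In both regimes $p\le\zeta\le z\le z'\le\zeta'\le p'$. The pairs $(p,\zeta)$, $(\zeta,z)$, $(z',\zeta')$ and $(\zeta',p')$ are admissible. The triangle inequality gives
\[
D(p,p')\le D(\zeta,\zeta')+CK,\qquad D(\zeta,\zeta')\le D(z,z')+CK .
\]
Together with \eqref{eq:mid}, this proves (b).

(c) Let $x=\zeta'-\zeta$ and $s=s(x)$. Then $\kappa^3s\ge cW$ and $|y(x)|\le Cs$, so $x_2\le Cs$. If $\hat x_1\ge s/2$, then $x_1\ge u^2s/2$. Otherwise $Nx_2/L\ge s/2$, which forces $u\le C$ and $x_2\ge cu^2s$. In both cases $\sigma(x)\ge cus^{1/3}$, that is, $\kappa\sigma(x)/u\ge cW^{1/3}$. The claim follows from Lemma~\ref{lm:one}(a),(c). \qed

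\subsection{Proof of Lemma~\ref{lm:short}}

Any $N$ consecutive rows meet each class $x+\Z v$ exactly once. By \eqref{eq:sandwich}, it suffices to bound the probability that the maximizing corner $p$ is at least $N$ rows below $q$. Write $q-p=(l_1,l_2)$ and $j=\lfloor l_2/N\rfloor\ge1$, and let $\xi=Ls(q)/N^2\le10^{-3}L/N$.

Since $s(p)\ge0$, we have $l_1\le M\xi$ and $j\le l_2/N\le\xi$. In particular $N\le10^{-3}L$. Hence $l_2\le0.004\,jM$ and $l_1l_2\le0.004\,jM^2$, so that
\[
d(q-p)\le l_1+jM/4 .
\]
The corner $p-jv$ also lies below and to the left of $q$, and $d(q-p+jv)\ge l_1+jM$. Both displacements have $\sigma\le C\sqrt{M\xi}$. By Lemma~\ref{lm:one}(a),
\[
\prob\big(G(p,q)\ge G(p-jv,q)\big)\le Ce^{-cj\sqrt{M/\xi}} .
\]
Put $\omega=N^2/s(q)\ge N$, so that $M/\xi\ge\omega/2$. There are at most $N$ corners for each $j$. The total probability is therefore at most $CNe^{-c\sqrt\omega}\le C\omega^{-4/3}$. \qed

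\end{document}
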